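\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue,linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Centro-affine spectral gap of polytopes]
{Centro-affine spectral gap of polytopes:\\ a short proof for local minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hu and Ivaki. For $n\geq 3$, if an origin-symmetric polytope $P\subseteq\R^n$ locally minimizes the first nonconstant even centro-affine eigenvalue under symmetric parallel displacements of its facets, then
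\[
  \lambda_{1,e}(P)\geq n-1+\frac{1}{n-1}.
\]
Minimality is used once, to obtain a local $L^p$-Minkowski inequality, which is then tested along one explicit parabola. Simple and nonsimple polytopes are treated together.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work in $\R^n$ with $n\geq 3$, and $\cH^k$ stands for Hausdorff measure of dimension $k$. For a smooth, positively curved, origin-symmetric convex body, let $\lambda_{1,e}$ be the smallest positive eigenvalue of the centro-affine Laplacian on even functions \cite{Mil25}. Kolesnikov and Milman \cite{KM22} identified the bound $\lambda_{1,e}\geq n-p$ as the infinitesimal form of the $L^p$-Brunn--Minkowski inequality conjectured in \cite{BLYZ12}. Hu and Ivaki \cite{HI26a} studied the following polyhedral version of this eigenvalue.

Let $P$ be a full-dimensional origin-symmetric polytope. Label its facets $F_i$ by a set $I=I^+\sqcup(-I^+)$ so that $F_{-i}=-F_i$. Let $u_i$ be the outer unit normal of $F_i$ and let $h_i$ be the support number of $P$ in this direction. Then $P=P(h)$, where
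\[
  P(q)=\bigcap_{i\in I}\{x\in\R^n:\ip{x}{u_i}\leq q_i\}\qquad(q\in\R^I).
\]
With $\theta_{ij}$ the angle between $u_i$ and $u_j$, the masses, conductances, and energy of $P$ are
\[
  m_i=h_i\cH^{n-1}(F_i),\quad
  c_{ij}=\frac{h_ih_j\cH^{n-2}(F_i\cap F_j)}{\sin\theta_{ij}},\quad
  \mathsf{L}_P(f,f)=\sum_{\{i,j\}\in\binom{I}{2}}c_{ij}(f_i-f_j)^2,
\]
where $c_{ij}=0$ unless $F_i\cap F_j$ is a ridge. Call $f\in\R^I$ \emph{even} if $f_{-i}=f_i$ for all $i$, and let $\bar f$ be its mean with respect to the weights $m_i$. Then
\[
  \lambda_{1,e}(P)=\min_{f\text{ even, nonconstant}}
  \frac{\mathsf{L}_P(f,f)}{\sum_{i\in I}m_i(f_i-\bar f)^2}.
\]

\begin{theorem}[{\cite[Thm. 1.1]{HI26a}}]\label{thm:main}
Let $n\geq 3$ and $P=P(h)$ be as above. Assume that $\lambda_{1,e}(P(q))\geq\lambda_{1,e}(P)$ whenever $q$ is even, sufficiently close to $h$, and such that each inequality defines a facet of $P(q)$. Then
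\[
  \lambda_{1,e}(P)\geq n-1+\frac{1}{n-1}.
\]
\end{theorem}

We know of two earlier proofs. The original one differentiates a Rayleigh quotient twice. It requires a stationarity equation, a corrected trial function, and an expansion in an eigenbasis. When $P$ is not simple, stationarity must also be established in the symmetric type chambers incident to $h$. The sequel \cite{HI26b} removes the minimality hypothesis by compactness, taking Theorem \ref{thm:main} as an input.

The second proof goes through the logarithmic Brunn--Minkowski inequality, recently proved by OpenAI \cite{OAI26}. That inequality gives the sharp bound $\lambda_{1,e}\geq n$ for every origin-symmetric polytope. Its proof rests on existence and regularity for a Monge--Amp\`ere equation, a density theorem for a fourth-order operator, and a tensor estimate; the last of these is revisited in \cite[Sec. 5]{HZ26}. Our contribution is a short finite-dimensional proof of Theorem \ref{thm:main} that uses no result of these papers.

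Here is the argument in outline. Scale $P$ so that $\sum_i m_i=1$, suppose that the theorem fails, and put $p=n-\lambda_{1,e}(P)$. Local minimality integrates to
\[
  \frac1n\log\frac{\Vol(P(q))}{\Vol(P)}
  \leq\frac1p\sum_{i\in I}m_i\bigl((q_i/h_i)^p-1\bigr)
\]
for even $q$ near $h$. We test this inequality along
\[
  q_i=h_i(1+tf_i+t^2b_i)\qquad(t\geq 0),
\]
where $f$ is a first eigenfunction and $b$ is chosen explicitly. The two sides agree to second order. For one of the two signs of $f$, the cubic term of the left side minus the right side is nonnegative. Completing a square shows that the quartic term is positive, which is a contradiction. The free acceleration $b$ replaces the stationarity equation, the trial function, and the eigenbasis. For a nonsimple polytope, any one chamber whose closure contains the initial segment of the tangent ray suffices.

The idea of bounding the fourth derivative of volume by the degree-two Hodge--Riemann relation, through a primitive correction, belongs to Hu and Ivaki \cite[Sec. 7]{HI26a}, and we keep it. Lemma \ref{lem:cubic} is a diagonal case of their midpoint inequality \cite[Sec. 8.4]{HI26a}, proved here directly. The results of Section \ref{sec:volume} are known, see Izmestiev \cite{Izm10}, and we include short proofs. Lemma \ref{lem:Minkowski} is the usual integration of an infinitesimal inequality, as in \cite{KM22,Put21}. Besides standard facts on simple polytopes and mixed volumes, we quote only Theorems \ref{thm:Bol} and \ref{thm:HR}, both of which are also quoted in \cite{HI26a}.

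\section{Support coordinates and the support Hessian}\label{sec:volume}

In this section, we describe volume to second order as a function of the support numbers. Local minimality plays no role before Section \ref{sec:variation}.

A dilation multiplies all masses and conductances by a common factor, so we may assume that $\sum_i m_i=n\Vol(P)=1$. Products and powers of vectors in $\R^I$ are coordinatewise, and $\one$ is the vector of ones. We measure support numbers relative to $h$ by setting
\[
  K(z)=P(hz),\qquad V(z)=\Vol(K(z)).
\]
Thus $K(\one)=P$. Let $\cU$ be the cone of positive vectors $z$ for which each inequality defines a facet of $K(z)$. It is open, because a relative interior point of a facet satisfies the other inequalities strictly. For $z\in\cU$, the symbols $F_i(z)$, $m_i(z)$, $c_{ij}(z)$, and $\mathsf{L}_z$ refer to $K(z)$. Translations of $K(z)$ correspond to adding to $z$ an element of
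\[
  T=\bigl\{(\ip{x}{u_i}/h_i)_{i\in I}:x\in\R^n\bigr\}.
\]

\subsection{Support derivatives}

\begin{lemma}\label{lem:C2}
The function $V$ is of class $C^2$ on $\cU$. For $z\in\cU$ and $a\in\R^I$,
\[
  DV(z)[za]=\sum_i m_i(z)a_i,\qquad
  D^2V(z)[za,za]=(n-1)\sum_i m_i(z)a_i^2-\mathsf{L}_z(a,a).
\]
\end{lemma}

\begin{proof}
Two distinct facets meet in dimension at most $n-2$, and three in dimension at most $n-3$. Hence almost every point of the hyperplane of $F_i(z)$ either violates one of the remaining inequalities or satisfies all of them strictly. The same holds in the intersection of the hyperplanes of $F_i(z)$ and $F_j(z)$ when $j\neq\pm i$. These affine subspaces move by translation as $z$ varies. By dominated convergence, $m_i(z)$ and $c_{ij}(z)$ are continuous on $\cU$.

Fubini's theorem, first in $\R^n$ and then in the hyperplane of $F_i(z)$, now gives
\[
  z_i\,\partial_iV=m_i(z),\qquad
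  z_iz_j\,\partial_j\partial_iV=c_{ij}(z)\quad(j\neq i);
\]
for $j=-i$, both sides of the second identity vanish. So $\partial_iV$ is $C^1$ in the variables other than $z_i$. Being homogeneous of degree $n-1$, it is $C^1$ in all variables. Euler's identity yields $z_i^2\,\partial_i^2V=(n-1)m_i(z)-\sum_{j\neq i}c_{ij}(z)$, and the formulas follow.
\end{proof}

Write $A=DV(\one)$ and $B=D^2V(\one)$. Then $A(a)=\sum_i m_ia_i$ is a weighted average, and
\begin{equation}\label{eq:AB}
  B(\one,a)=(n-1)A(a),\qquad
  \mathsf{L}_P(a,a)=(n-1)A(a^2)-B(a,a).
\end{equation}
By translation invariance, $T\subseteq\ker A$ and $T\subseteq\ker B$.

\subsection{Simple type chambers}

A \emph{chamber} is the set $\sigma$ of all $z\in\R^I$ for which each inequality defines a facet and $K(z)$ is simple with a given normal fan. We use the following standard facts; see \cite[Secs. 2.4, 5.1]{Sch14} and \cite{McM93,Tim99}. There are finitely many chambers, and each is an open convex cone. On a chamber $\sigma$, the map $z\mapsto K(z)$ is Minkowski linear, and $V$ agrees with a homogeneous polynomial $V_\sigma$ of degree $n$.

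\begin{lemma}\label{lem:ray}
For every $a\in\R^I$, there are a chamber $\sigma$ and $\varepsilon>0$ with the following properties. At each point $\one+ta$, $0\leq t\leq\varepsilon$, which lies in $\overline\sigma\cap\cU$, the functions $V$ and $V_\sigma$ agree through order two. Moreover,
\begin{equation}\label{eq:linear}
  K(\one+s\varepsilon a)=(1-s)P+sK(\one+\varepsilon a)\qquad(0\leq s\leq1).
\end{equation}
\end{lemma}

\begin{proof}
If $z\in\cU$ and $K(z)$ is not simple, then $n+1$ bounding hyperplanes have a common point. This confines $z$ to a finite union of hyperplanes of $\R^I$, so the closed chambers cover $\cU$. One of them contains $\one+t_ka$ for a sequence $t_k\downarrow0$. Being closed and convex, it contains an initial segment of the ray. The other assertions pass from $\sigma\cap\cU$ to $\overline\sigma\cap\cU$ by Lemma \ref{lem:C2} and the Hausdorff continuity of $K(z)$ at positive $z$.
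\end{proof}

\subsection{The kernel of the support Hessian}

Let $\cV$ denote mixed volume. We need Minkowski's second inequality and a part of Bol's description of its equality case.

\begin{theorem}[{\cite[Eq. (7.19), Thm. 7.6.19]{Sch14}}]\label{thm:Bol}
For full-dimensional polytopes $P$ and $Q$, the numbers $\cV_k=\cV(P[n-k],Q[k])$ satisfy $\cV_1^2\geq\cV_0\cV_2$. If equality holds, then some polytope $cP+x$, with $c>0$ and $x\in\R^n$, contains $Q$ and has every facet meeting $Q$.
\end{theorem}

\begin{lemma}\label{lem:kernel}
We have $\ker B=T$ and $\lambda_{1,e}(P)>n-1$.
\end{lemma}

\begin{proof}
We claim that $A(a)=0$ and $B(a,a)\geq0$ imply $a\in T$. Let $Q=K(\one+\varepsilon a)$ be as in Lemma \ref{lem:ray}. Taking volumes in \eqref{eq:linear} and differentiating at $s=0$, we find
\[
  \varepsilon A(a)=n(\cV_1-\cV_0),\qquad
  \varepsilon^2B(a,a)=n(n-1)(\cV_2-2\cV_1+\cV_0).
\]
Thus $\cV_0=\cV_1\leq\cV_2$, and equality holds in Theorem \ref{thm:Bol}. Comparing the support numbers of $Q$ and $cP+x$ gives $\one+\varepsilon a\in c\one+T$. Applying $A$ gives $c=1$, which proves the claim.

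If $a\in\ker B$, then $A(a)=0$ by \eqref{eq:AB}, so $a\in T$. Next, $T$ contains no nonzero even vector. Hence $B(a,a)<0$ for every nonzero even $a$ with $A(a)=0$, and \eqref{eq:AB} gives $\lambda_{1,e}(P)>n-1$.
\end{proof}

\section{Third and fourth derivatives along a ray}\label{sec:higher}

In this section, we prove one lower bound for the third derivative of volume and one for the fourth. By Lemma \ref{lem:ray}, $V(\one+ta)$ is a polynomial in $t$ for small $t\geq0$, so we may define
\[
  d_k(a)=\left.\frac{d^k}{dt^k}\right|_{t=0^+}V(\one+ta).
\]

\subsection{Opposite directions}

\begin{lemma}\label{lem:cubic}
Every $a\in\R^I$ satisfies $d_3(a)+d_3(-a)\geq0$.
\end{lemma}

\begin{proof}
After scaling $a$, we may take $\varepsilon=1$ in Lemma \ref{lem:ray} for both $a$ and $-a$. Put $Q_\pm=K(\one\pm a)$. On the triangle $r,s\geq0$, $r+s\leq1$, consider
\[
  Q(r,s)=(1-r-s)P+rQ_++sQ_-,\qquad \Psi(r,s)=\Vol(Q(r,s)).
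\]
The function $\Psi$ is a polynomial. In terms of support functions and the surface-area measure, the first mixed-volume formula \cite[Thm. 5.1.7]{Sch14} gives
\[
  (\partial_r+\partial_s)\Psi
  =\int_{S^{n-1}}(h_{Q_+}+h_{Q_-}-2h_P)\,dS_{Q(r,s)}.
\]
The integrand is nonpositive, since $Q_++Q_-\subseteq2P$, and it vanishes at every $u_i$. When $rs=0$, \eqref{eq:linear} shows that $Q(r,s)=K(\one+(r-s)a)$, whose surface-area measure is carried by the $u_i$. Therefore
\[
  (\partial_r+\partial_s)\Psi=-rs\,\Theta(r,s)
\]
for a polynomial $\Theta$ that is nonnegative on the triangle. Applying $\partial_r^2-\partial_r\partial_s+\partial_s^2$ at the origin, we obtain
\[
  d_3(a)+d_3(-a)=(\partial_r^3+\partial_s^3)\Psi(0,0)=\Theta(0,0)\geq0.\qedhere
\]
\end{proof}

\subsection{The degree-two Hodge--Riemann inequality}

For a fixed vector $z\in\R^I$, let $\partial_z$ be differentiation in the direction $z$.

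\begin{theorem}[{\cite[Thm. 8.2]{McM93}, \cite[Thm. 5.1.1]{Tim99}}]\label{thm:HR}
Let $n\geq4$, let $\sigma$ be a chamber, and let $z\in\sigma$. If a homogeneous second-order differential operator $\Gamma$ with constant coefficients satisfies $\partial_z^{n-3}\Gamma V_\sigma\equiv0$, then the constant $\partial_z^{n-4}\Gamma^2V_\sigma$ is nonnegative.
\end{theorem}

\begin{lemma}\label{lem:quartic}
For every even $a\in\R^I$, there is an even $\xi\in\R^I$ such that
\begin{equation}\label{eq:xi}
  A(\xi)=\frac{n-2}{n-1}B(a,a),\qquad d_4(a)\geq\frac{n-3}{n-2}B(\xi,\xi),
\end{equation}
and, for every $b\in\R^I$, as $t\downarrow0$,
\begin{equation}\label{eq:expansion}
\begin{aligned}
  V(\one+ta+t^2b)={}&\frac1n+tA(a)+\frac{t^2}{2}\bigl(B(a,a)+2A(b)\bigr)
    +\frac{t^3}{6}\bigl(d_3(a)+6B(a,b)\bigr)\\
  &+\frac{t^4}{24}\bigl(d_4(a)+12B(\xi,b)+12B(b,b)\bigr)+o(t^4).
\end{aligned}
\end{equation}
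\end{lemma}

\begin{proof}
Take $\sigma$ from Lemma \ref{lem:ray} and put $W=V_\sigma$. This polynomial is invariant under translation by $T$, and $D^2W(\one)=B$ is nondegenerate on $\R^I/T$ by Lemma \ref{lem:kernel}. Hence, for $z$ near $\one$, the equation
\begin{equation}\label{eq:xi-z}
  D^2W(z)[\xi_z,\cdot\,]=D^3W(z)[a,a,\cdot\,]
\end{equation}
has a unique solution $\xi_z\in\R^I/T$, which depends continuously on $z$. Let $\xi$ represent $\xi_{\one}$. Since $DV=DW$ on the initial segment of the ray,
\begin{equation}\label{eq:xi-intrinsic}
  B(\xi,b)=\left.\frac{d^2}{dt^2}\right|_{t=0^+}DV(\one+ta)[b]\qquad(b\in\R^I).
\end{equation}
The relabeling $i\mapsto-i$ preserves $V$ and fixes $\one+ta$. So the even part of $\xi$ also solves \eqref{eq:xi-intrinsic}, and we may take $\xi$ even.

By Taylor's formula for the $C^2$ function $V$,
\[
  V(\one+ta+t^2b)=V(\one+ta)+t^2DV(\one+ta)[b]+\frac{t^4}{2}B(b,b)+o(t^4).
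\]
The first two terms on the right are polynomials in $t$. Expanding them and using \eqref{eq:xi-intrinsic} proves \eqref{eq:expansion}. Evaluating \eqref{eq:xi-z} at $z=\one$ on the vector $\one$ gives $(n-1)A(\xi)=(n-2)B(a,a)$ by Euler's identity.

It remains to bound $d_4(a)$. If $n=3$, both sides of the bound vanish. If $n\geq4$, take $z\in\sigma$ near $\one$ and set
\[
  \Gamma=\partial_a^2-\frac{1}{n-2}\,\partial_z\partial_{\xi_z}.
\]
A homogeneous polynomial $\varphi$ of degree $k$ satisfies $\partial_z^k\varphi=k!\,\varphi(z)$. Thus \eqref{eq:xi-z} says precisely that the linear form $\partial_z^{n-3}\Gamma W$ is zero. Theorem \ref{thm:HR} and \eqref{eq:xi-z} then give
\[
  0\leq\frac{\partial_z^{n-4}\Gamma^2W}{(n-4)!}
  =\frac{\partial_z^{n-4}\partial_a^2\Gamma W}{(n-4)!}
  =D^4W(z)[a,a,a,a]-\frac{n-3}{n-2}D^2W(z)[\xi_z,\xi_z].
\]
Letting $z\to\one$ within $\sigma$ completes the proof.
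\end{proof}

\section{The local Minkowski inequality and its fourth variation}\label{sec:variation}

In this section, we derive an inequality from local minimality and show that it fails when the eigenvalue is too small. Write
\[
  \lambda=\lambda_{1,e}(P),\qquad \gamma=\lambda-(n-1),\qquad p=1-\gamma=n-\lambda.
\]
By Lemma \ref{lem:kernel}, $\gamma>0$.

\subsection{The consequence of local minimality}

\begin{lemma}\label{lem:Minkowski}
If $P$ satisfies the hypothesis of Theorem \ref{thm:main} and $\gamma<1$, then every even $z$ near $\one$ satisfies
\begin{equation}\label{eq:Minkowski}
  \frac1n\log\bigl(nV(z)\bigr)\leq A\left(\frac{z^p-\one}{p}\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $g=(z^p-\one)/p$. For $0\leq s\leq1$, let $y=y(s)=(\one+spg)^{1/p}$ and $\phi(s)=V(y(s))$. Each $y_i$ lies between $1$ and $z_i$, so $y\in\cU$ and $\lambda_{1,e}(K(y))\geq\lambda$. With the even vector $a=gy^{-p}$, we have $y'=ya$ and $y''=\gamma ya^2$. Lemma \ref{lem:C2} and the definition of $\lambda_{1,e}(K(y))$ give
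\[
  \phi''=\lambda\sum_i m_i(y)a_i^2-\mathsf{L}_y(a,a)
  \leq\lambda\frac{\bigl(\sum_i m_i(y)a_i\bigr)^2}{\sum_i m_i(y)}
  =\frac{\lambda}{n}\frac{(\phi')^2}{\phi}\leq\frac{(\phi')^2}{\phi}.
\]
Hence $\log\phi$ is concave. Since $\phi(0)=1/n$ and $\phi'(0)=A(g)$, comparison with the tangent line at $s=0$ proves \eqref{eq:Minkowski}.
\end{proof}

\subsection{The test parabola}

\begin{proposition}\label{prop:failure}
If $\gamma<1/(n-1)$, then \eqref{eq:Minkowski} fails at even vectors arbitrarily close to $\one$.
\end{proposition}

\begin{proof}
By \eqref{eq:AB} and the definition of $\lambda$,
\begin{equation}\label{eq:gap}
  -B(a,a)\geq\gamma A(a^2)\qquad(a\text{ even},\ A(a)=0).
\end{equation}
Choose an even $f$ with $A(f)=0$ and $A(f^2)=1$ that attains equality. Then
\begin{equation}\label{eq:eigen}
  B(f,a)=-\gamma A(fa)\qquad(a\text{ even}).
\end{equation}
Indeed, for $A(a)=0$ this is the first variation of \eqref{eq:gap} at $f$, and for $a=\one$ both sides vanish. By Lemma \ref{lem:cubic}, after replacing $f$ by $-f$ if necessary,
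\[
  \kappa_3:=d_3(f)-\gamma(1+\gamma)A(f^3)\geq0.
\]

Let $\xi$ be the vector that Lemma \ref{lem:quartic} assigns to $f$. Since $B(f,f)=-\gamma$, we can write
\[
  \xi=-\frac{n-2}{n-1}\gamma\one+\eta,\qquad \eta\text{ even},\quad A(\eta)=0.
\]
Our test curve, for small $t>0$, is
\[
  z_t=\one+tf+t^2b,\qquad b=\frac{\gamma}{2}\one-\frac{1}{6}\eta.
\]
As $A(b)=\gamma/2$, the expansion \eqref{eq:expansion} gives $V(z_t)=1/n+O(t^3)$. The left side of \eqref{eq:Minkowski} at $z_t$ therefore equals $V(z_t)-1/n+O(t^6)$. For the right side, the binomial series gives
\[
  \frac{z_t^p-\one}{p}
  =tf+t^2\Bigl(b-\frac{\gamma}{2}f^2\Bigr)
  +\frac{\gamma t^3}{6}\bigl((1+\gamma)f^3-6fb\bigr)-\frac{\gamma t^4}{24}R+O(t^5),
\]
where
\[
  R=12b^2-12(1+\gamma)f^2b+(1+\gamma)(2+\gamma)f^4.
\]
Apply $A$ and subtract. The terms of orders one and two vanish, and \eqref{eq:eigen} removes $b$ from the term of order three. Thus
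\begin{equation}\label{eq:defect}
  \frac1n\log\bigl(nV(z_t)\bigr)-A\left(\frac{z_t^p-\one}{p}\right)
  =\frac{\kappa_3}{6}t^3+\frac{\kappa_4}{24}t^4+o(t^4),
\end{equation}
with
\[
  \kappa_4=d_4(f)+12B(\xi,b)+12B(b,b)+\gamma A(R).
\]

To estimate $\kappa_4$, put $w=f^2-\one$ and $N=-B(\eta,\eta)$. Then $A(w)=0$, and $N\geq\gamma A(\eta^2)\geq0$ by \eqref{eq:gap}. Using $B(\one,\one)=n-1$, $B(\one,\eta)=0$, and \eqref{eq:xi}, we find
\begin{align*}
  d_4(f)&\geq\frac{(n-2)(n-3)}{n-1}\gamma^2-N,\\
  12B(\xi,b)&=-6(n-2)\gamma^2+2N,\\
  12B(b,b)&=3(n-1)\gamma^2-\tfrac13N,\\
  \gamma A(R)&=2\gamma-3\gamma^2-2\gamma^3
  +\gamma A\bigl(\tfrac13\eta^2+2(1+\gamma)\eta w+(1+\gamma)(2+\gamma)w^2\bigr).
\end{align*}
Add the four lines. The multiples of $N$ sum to $\tfrac23N\geq\tfrac23\gamma A(\eta^2)$, which completes a square:
\[
  \kappa_4\geq2\gamma\Bigl(1+\frac{\gamma}{n-1}\Bigr)\bigl(1-(n-1)\gamma\bigr)
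  +\gamma A\Bigl(\bigl(\eta+(1+\gamma)w\bigr)^2+(1+\gamma)w^2\Bigr)>0.
\]
Since $\kappa_3\geq0$, the expression \eqref{eq:defect} is positive for all sufficiently small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\gamma<1/(n-1)$, then Lemma \ref{lem:Minkowski} and Proposition \ref{prop:failure} contradict each other. Hence $\lambda_{1,e}(P)=n-1+\gamma\geq n-1+1/(n-1)$.
\end{proof}

\section*{AI disclosure}
This paper was written by an AI system.

\end{document}
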